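\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cc}{\mathfrak c}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\He}{\mathrm{He}}
\newcommand{\limlaw}{\xrightarrow{\ \mathcal D\ }}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\cum}{cum}

\begin{document}

\title[Fluctuations in $p$-spin SK models up to criticality]{Fluctuations of the free energy in $p$-spin SK models up to and at the critical temperature}
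\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bovier and Schertzer described the fluctuations of the free energy of the $p$-spin Sherrington--Kirkpatrick model, $p\ge3$, on two scales, for inverse temperatures below Talagrand's lower bound on the critical value $\beta_c$. We obtain an expansion on all scales, with asymptotically independent Gaussian terms, for every $\beta<\beta_c$. We then treat $\beta_c$ itself and the window of width $N^{-1/2}$ around it. There $Z_N/\E Z_N$ converges to an explicit constant, equal to $1/2$ at $\beta_c$, and $\ln Z_N$ fluctuates on the scale $N^{-1/2}$. The limit law is $1$-stable for $p\ge4$, and has an additional Gaussian component for $p=3$.
\end{abstract}

\maketitle

\section{\bf Introduction}

Fix $p\geq3$, and let $I_N$ be the family of $p$-element subsets of $\{1,\dots,N\}$. The $p$-spin Sherrington--Kirkpatrick (SK) model \cite{G85} gives a configuration $\s\in S_N\equiv\{-1,1\}^N$ the energy $-\sqrt NX_\s$, where
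\begin{equation}
X_\s\equiv\binom Np^{-1/2}\sum_{A\in I_N}J_A\s_A,\qquad \s_A\equiv\prod_{i\in A}\s_i,
\end{equation}
and the $J_A$ are independent standard Gaussians. With $\E_\s$ the uniform average over $S_N$, set
\begin{equation}
Z_N(\beta)\equiv\E_\s e^{\beta\sqrt NX_\s},\qquad F_N(\beta)\equiv\frac1N\ln Z_N(\beta),
\end{equation}
so that $\E Z_N(\beta)=e^{N\beta^2/2}$. Throughout, $z$ is a standard Gaussian variable, $\Phi$ is its distribution function, and $\He_k$ is the $k$-th monic Hermite polynomial.

Talagrand \cite{T} showed that $F_N(\beta)\to\beta^2/2$ for $\beta<\beta_p$, where
\[
\beta_p^2\equiv\inf_{0<x<1}(1+x^{-p})\phi(x),\qquad\phi(x)\equiv\tfrac{1+x}2\ln(1+x)+\tfrac{1-x}2\ln(1-x).
\]
The exact threshold is also known, see Chen \cite{Ch} and Zhou \cite{Z}. To describe it, let
\begin{equation}\label{Psi}
\psi(r)\equiv\E\ln\cosh(r+\sqrt r z)-\frac r2,\quad r_\beta(q)\equiv p\beta^2q^{p-1},\quad
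\Psi_\beta(q)\equiv\psi(r_\beta(q))-\frac{p-1}2\beta^2q^p .
\end{equation}
Then $F_N(\beta)\to\beta^2/2$ if and only if $\Psi_\beta\le0$, which amounts to $\beta\le\beta_c$ with
\begin{equation}\label{betac}
\beta_c^2\equiv\inf_{r>0}\frac{(p-1)^{p-1}\,r^p}{p^p\,(2\psi(r))^{p-1}} .
\end{equation}
For $p=3$, numerically, $\beta_p\approx1.03$ and $\beta_c\approx1.09$.

A central limit theorem for $N^{p/2}(F_N(\beta)-\beta^2/2)$ was proved by Bovier, Kurkova, and L\"owe \cite{BKL} in part of the range $\beta<\beta_p$, and by Bovier and Schertzer \cite{BS} in all of it. The main theorem of \cite{BS} is a second limit theorem, on a finer scale, for $F_N(\beta)-J_N(\beta)$, where $J_N(\beta)\equiv\frac{\beta^2}2\binom Np^{-1}\sum_AJ_A^2$. Its authors suggest that there may be infinitely many such scales. Dey and Wu \cite{DW} proved a similar second theorem for general disorder, and indicated how their cluster expansion produces further scales. They work in the smaller range $\beta^2<\inf_xx^{-p}\phi(x)$. For all $\beta<\beta_c$, Chen \cite{Ch} proved that $F_N(\beta)-\beta^2/2$ is at most of order $N^{-p/4-1/2}$.

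Our first result gives all scales for all $\beta<\beta_c$. Define $T_k$ as the Taylor coefficients at $b=0$ in
\begin{equation}\label{Tk}
\ln Z_N(b\beta)-\frac{Nb^2\beta^2}2=\sum_{k\ge1}b^kT_k .
\end{equation}
Thus $T_1=0$ and $T_2=N(J_N(\beta)-\beta^2/2)$. For $k\ge3$, $T_k$ is $\beta^k/k!$ times the $k$-th cumulant of $\sqrt NX_\s$ under $\E_\s$, an explicit polynomial in the couplings. Writing $\cum_k$ for the $k$-th cumulant, put
\begin{equation}
\ve_N\equiv N^{-(p-2)/4},\qquad v_k\equiv\frac{\beta^{2k}}{k!}\cum_k\big(\He_p(z)\big),\qquad v_{k/2}\equiv0\ \text{ for odd }k .
\end{equation}
By the diagram formula, $\cum_k(\He_p(z))$ counts the connected loop-free pairings of $k$ vertices with $p$ legs each. So for $k\ge2$ we have $v_k>0$ if $kp$ is even, while $v_k=0$ and $T_k=0$ if $kp$ is odd.

\begin{theorem}\label{thm1}
Let $p\ge3$ and $0<\beta<\beta_c$. For every $k\ge2$,
\begin{equation}\label{allscales}
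\ve_N^{-k}\Big(\ln Z_N(\beta)-\frac{N\beta^2}2-\sum_{j<k}T_j\Big)\limlaw\NN\Big(-\frac{v_{k/2}}2,\ v_k\Big).
\end{equation}
The left-hand side differs from $\ve_N^{-k}T_k$ by a term of order $\ve_N$ in probability. The convergence holds jointly in $k$, and the limits are independent.
\end{theorem}

The case $k=2$ is the first theorem of \cite{BS}. The cases $k=3$ ($p$ even) and $k=4$ ($p$ odd) are its main theorem:
\begin{align*}
N^{\frac{3p}4-\frac12}\big(F_N(\beta)-J_N(\beta)\big)&\limlaw\NN\Big(0,\tfrac{\beta^6}6\E\He_p(z)^3\Big),&&p\text{ even},\\
N^{p-1}\big(F_N(\beta)-J_N(\beta)\big)&\limlaw\NN\Big(-\tfrac{\beta^4p!}4,\tfrac{\beta^8}{24}\big(\E\He_p(z)^4-3p!^2\big)\Big),&&p\text{ odd}.
\end{align*}
The May 2022 preprint of \cite{BS} has $1/3$ and $1/12$ in front of the Hermite moments. The values $1/6$ and $1/24$ found here agree with \cite{DW}.

None of the constants in \eqref{allscales} is singular at $\beta_c$. The theorem nevertheless fails there, and our main result says what replaces it. The function $\Psi_{\beta_c}$ has a unique positive zero $q_*$ (see \cite{Z}, or Lemma \ref{lemPsi}). Let $r_*\equiv r_{\beta_c}(q_*)$ and
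\begin{equation}
v_*\equiv\Var\big(\ln\cosh(r_*+\sqrt{r_*}z)\big)-(p-1)\beta_c^2q_*^p .
\end{equation}
We will see that $v_*>0$. For $t\in\R$, set
\begin{equation}
\alpha\equiv\Phi\Big(-\frac{t\beta_cq_*^p}{\sqrt{v_*}}\Big),\qquad\kappa\equiv\frac1{\sqrt{v_*}}\Phi'\Big(\frac{t\beta_cq_*^p}{\sqrt{v_*}}\Big).
\end{equation}
Let $\mathcal S$ be independent of $z$ and have the totally skewed $1$-stable law defined by $\E e^{-\theta\mathcal S}=e^{\theta\ln\theta}$, $\theta>0$.

\begin{theorem}\label{thm2}
Let $p\ge3$ and $\sqrt N(\beta_N-\beta_c)\to t\in\R$. Then:
\begin{itemize}
\item[(i)] $Z_N(\beta_N)/\E Z_N(\beta_N)\to\alpha$ in probability. In particular, $N(F_N(\beta_c)-\beta_c^2/2)\to-\ln2$ in probability.
\item[(ii)] There are deterministic $c_N\to\ln\alpha$ such that
\begin{equation}
\sqrt N\Big(\ln Z_N(\beta_N)-\frac{N\beta_N^2}2-c_N\Big)\limlaw\frac\kappa\alpha\,\mathcal S+\1_{\{p=3\}}\sqrt3\,\beta_c^2\,z .
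\end{equation}
\end{itemize}
\end{theorem}

Thus the range $\beta<\beta_c$ in Theorem \ref{thm1} is optimal. The Gaussian term for $p=3$ is the one produced by $T_2$, which is of order $N^{-1/2}$ only in that case. The centring $c_N$ is the explicit expectation \eqref{cN}; we do not expand it beyond its limit. We prove nothing about fluctuations at a fixed $\beta>\beta_c$.

The limit $1/2$ and the stable correction are known for the random energy model \cite{BKL}. To our knowledge, neither was known for a finite $p$. For $p=2$ the transition is continuous and the picture is different; see \cite{ALR} for high temperature and \cite{DH} for the critical point. Mixed models at high temperature are studied in \cite{BB}. Since $Z_N/\E Z_N$ is the likelihood ratio for detecting a Rademacher spike in the tensor $(J_A)$, part (i) also shows that the total variation distance in that problem tends to $1-\alpha$. The limits $0$ and $1$ on either side of $\beta_c$ are due to \cite{Ch} and \cite{LMLKZ}. A critical window for a different planted problem related to the random energy model is found in \cite{NPW}.

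The proofs rest on planting a configuration in the disorder. In Theorem \ref{thm1} we truncate by a restricted partition function rather than by the energy, an idea used by Huang and Sellke \cite{HS} for spherical models. For Theorem \ref{thm2} we show that planting, which size-biases $Z_N$, adds to it an almost independent term. This property characterises infinitely divisible laws \cite{AGK}, and it gives a differential equation for the Laplace transform. To control the errors we use Ehrhard's inequality, in the manner of Paouris and Valettas \cite{PV}.

Section 2 contains the proof of Theorem \ref{thm1} and several estimates that are needed again in Section 3, where Theorem \ref{thm2} is proved. The standard Gaussian tools are collected in the appendix.

\section{\bf Proof of Theorem \ref{thm1}}

We begin with notation. The configurations $\s,\tau,\rho$ are uniform on $S_N$ and independent of each other and of $J=(J_A)$, and $\E,\P$ refer to all the randomness. Estimates are for large $N$. The constants $C,\cc>0$ do not depend on $N$ and may change from line to line.

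Let $\hat\s\equiv\binom Np^{-1/2}(\s_A)_{A\in I_N}$. This is a unit vector, $X_\s=J\cdot\hat\s$, and
\begin{equation}\label{iso}
\E_\s(x\cdot\hat\s)^2=\tbinom Np^{-1}|x|^2,\qquad x\in\R^{I_N}.
\end{equation}
Put $\lambda\equiv\beta\sqrt N$ and
\[
\ell_\s\equiv e^{\lambda X_\s-\lambda^2/2},\quad L\equiv\E_\s\ell_\s=\frac{Z_N}{\E Z_N},\quad R_{\s\tau}\equiv\frac1N\sum_i\s_i\tau_i,\quad K_{\s\tau}\equiv\lambda^2\hat\s\cdot\hat\tau .
\]
We abbreviate $R=R_{\s\tau}$ and $K=K_{\s\tau}$. For a function $G$ of $J$, let $G^\s(J)\equiv G(J+\lambda\hat\s)$. Shifting the Gaussian measure gives the \emph{planting identities}, valid for each fixed $\s$:
\begin{equation}\label{plant}
\E[\ell_\s G]=\E[G^\s],\qquad\ell_\tau^\s=\ell_\tau e^{K_{\s\tau}} .
\end{equation}

The number $\binom Np\hat\s\cdot\hat\tau$ is the $p$-th elementary symmetric polynomial in the $\s_i\tau_i$, whose power sums equal $NR$ or $N$. By Newton's identities, uniformly in $\s,\tau$,
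\begin{equation}\label{cov}
K=N\beta^2R^p+O(1),\qquad\ve_N^{-2}K=\beta^2\He_p(\sqrt NR)+O\big(N^{-1}(1+|\sqrt NR|^p)\big).
\end{equation}
Since $\E e^{xNR^2}\le(1-2x)^{-1/2}$ for $0\le x<1/2$, it follows that $\E|K|^k\le C_k\ve_N^{2k}$. We will see that $\beta_c^2<1.4$. If $\beta^2\le1.4$ and $|R|\le1/3$, then $|K|\le0.47NR^2+C$. Hence, for $k\ge0$ and $x\ge0$,
\begin{equation}\label{ann}
\E\big[|K|^ke^{|K|}\1_{\{x\le|R|\le1/3\}}\big]\le C_k\ve_N^{2k}e^{-Nx^2/100}.
\end{equation}

The projection of $L$ on the $j$-th Wiener chaos is
\begin{equation}
L_j\equiv\frac{\lambda^j}{j!}\E_\s\He_j(X_\s),\qquad\text{and}\qquad\E L_j^2=\frac{\E K^j}{j!}\le C_j\ve_N^{2j}.
\end{equation}
Let $\xi_k$, $k\ge1$, be independent with laws $\NN(-v_{k/2}/2,v_k)$. Define $\Lambda_j$ by the identity of formal series $\sum_jb^j\Lambda_j=\exp(\sum_kb^k\xi_k)$.

\begin{proposition}\label{key}\leavevmode
\begin{itemize}
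\item[(i)] If $\beta<\beta_c$, then $\ve_N^{-k-1}(L-\sum_{j=0}^kL_j)$ is tight for every $k$.
\item[(ii)] All joint moments of $(\ve_N^{-j}L_j)_{j\ge1}$ converge to those of $(\Lambda_j)_{j\ge1}$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Both sides of $\sum_jb^jL_j=\exp(\sum_jb^jT_j)$ are the Taylor series of $e^{-b^2\lambda^2/2}Z_N(b\beta)$. So $T_j$ is a universal polynomial in $L_1,\dots,L_j$, homogeneous of degree $j$ when $L_i$ is given degree $i$. The same polynomial in the $\Lambda_i$ equals $\xi_j$. By (ii), the $\ve_N^{-j}T_j$ converge to the $\xi_j$ in joint moments, hence in law. Since $L_j$ is of order $\ve_N^j$, (i) and Taylor's formula for the logarithm show that $\ln L-\sum_{j\le k}T_j$ is of order $\ve_N^{k+1}$ in probability.
\end{proof}

\subsection{The function $\Psi_\beta$}

Uniqueness of $q_*$ is proved in \cite{Z}. We give a short argument that also yields a lower bound on $q_*$, which is needed in Section 3.

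\begin{lemma}\label{lemPsi}
We have $0<\beta_c^2\le2\ln2$. If $\beta<\beta_c$, then $\Psi_\beta<0$ on $(0,1]$. The function $\Psi_{\beta_c}$ is non-positive and has exactly one positive zero $q_*$. Moreover,
\[
0.523<q_*<1,\qquad\Psi_{\beta_c}''(q_*)<0,\qquad\partial_\beta\Psi_\beta(q_*)\big|_{\beta=\beta_c}=\beta_cq_*^p .
\]
\end{lemma}

\begin{proof}
Let $H=r+\sqrt rz$. For even $G$ we have $\E G(H)=e^{-r/2}\E[(G\cosh)(\sqrt rz)]$, and also $\E\tanh H=\E\tanh^2H\equiv m(r)$. Gaussian integration by parts and $\sech''=\sech-2\sech^3$ give
\begin{equation}\label{m}
\psi'=\frac m2,\qquad1-m(r)=e^{-r/2}\E\sech(\sqrt rz),\qquad m'(r)=e^{-r/2}\E\sech^3(\sqrt rz).
\end{equation}
With $r=r_\beta(q)$ we have $\Psi_\beta(q)=\psi(r)-\chi_\beta(r)$, where
\[
\chi_\beta(r)\equiv\tfrac{p-1}2\beta^{-2/(p-1)}(r/p)^{p/(p-1)},\qquad\chi_\beta'(r)=q/2 .
\]
So $\Psi_\beta(q)$ has the sign of $\beta^2$ minus the ratio in \eqref{betac}. That ratio diverges at $0$ and at $\infty$, because $\psi(r)\sim r^2/4$ and $\psi(r)\sim r/2$ respectively. Hence the infimum is positive and attained. Taking $r=2p\ln2$ and using $2\psi(r)\ge r-2\ln2$ gives $\beta_c^2\le2\ln2$.

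By \eqref{m},
\[
m(e^s)=\sqrt{2/\pi}\iint\1_{\{x\le s\}}\,e^{x-e^x/2+y-e^{2y}/2}\sech^3(e^{y+x/2})\,dx\,dy .
\]
The integrand is log-concave in $(s,x,y)$, so $\ln m(e^s)$ is concave by Pr\'ekopa's theorem on marginals \cite{Pr}. Write $\chi=\chi_{\beta_c}$. As a function of $s=\ln r$, $\ln(\psi'/\chi')$ is concave and analytic, and it tends to $-\infty$ at both ends. It is therefore strictly concave and has at most two zeros.

Any positive zero $r_*$ of $\psi-\chi\le0$ is one of these two, and Rolle's theorem gives another one in $(0,r_*)$. So $r_*$ is unique, and $\ln(\psi'/\chi')$ has negative slope there. This gives $\Psi_{\beta_c}''(q_*)<0$ and
\[
q_*=m(r_*)<1,\qquad\frac{r_*m'(r_*)}{m(r_*)}<\frac1{p-1}\le\frac12 .
\]
The formula for $\partial_\beta\Psi_\beta$ follows from $q_*=m(r_*)$.

Finally, $\sech x\ge e^{-x^2/2}$ and \eqref{m} give, at $r=1.1$,
\[
rm'(r)\ge\frac{re^{-r/2}}{\sqrt{1+3r}}>0.306,\qquad m(r)\le1-\frac{e^{-r/2}}{\sqrt{1+r}}<0.602 .
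\]
As $rm'/m$ is decreasing, $r_*>1.1$. The Cauchy--Schwarz inequality applied to $\E[H\tanh H]=r$ gives $m(r)\ge r/(1+r)$. Thus $q_*>11/21>0.523$.
\end{proof}

\subsection{Restricted partition functions}\label{secW}

For $Q\subset[-1,1]$ let
\begin{equation}
W_\s(Q)\equiv\E_\tau\big[\ell_\tau e^{K_{\s\tau}}\1_{\{R_{\s\tau}\in Q\}}\big],
\end{equation}
so that $L^\s=W_\s([-1,1])$. We identify $Q$ with the set of possible overlaps that it contains. The law of $W_\s(Q)$ does not depend on $\s$, and $\ln W_\s(Q)$ is a $\lambda$-Lipschitz function of $J$. Negative overlaps need no separate study, since by symmetry and \eqref{cov}
\begin{equation}\label{neg}
W_\s(-Q)=W_\s(Q)\quad(p\text{ even}),\qquad\E W_\s\big([-1,-\tfrac13]\big)\le e^{-\cc N}\quad(p\text{ odd}).
\end{equation}

For $Q\subset[1/3,1]$ we use Guerra's interpolation \cite{Gu} at restricted overlap, as in \cite{EK}. We let its parameter depend on the configuration, so that a whole interval of overlaps can be treated at once. Take $\s=(1,\dots,1)$ and $q_\tau\equiv R_{\s\tau}$. With further independent standard Gaussians $z_0,\dots,z_N$, define for $q_\tau\in Q$
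\[
U_\tau\equiv\lambda X_\tau+\lambda\sqrt{p-1}\,q_\tau^{p/2}z_0,\qquad V_\tau\equiv\sqrt{r_\beta(q_\tau)}\sum_{i=1}^Nz_i\tau_i .
\]
Let $\Xi_s$, $0\le s\le1$, be the interpolating partition function of Fact III, with weights
\[
\pi_\tau\equiv2^{-N}\exp\big(K_{\s\tau}+\tfrac{p-1}2\lambda^2q_\tau^p\big).
\]
Finally, let $\zeta(r)\equiv\sum_{i=1}^N\big(\ln\cosh(r+\sqrt rz_i)-\E\ln\cosh(r+\sqrt rz)\big)$.

\begin{lemma}\label{lemcomp}
The difference $\Delta(\tau,\tau')$ of the covariances of $U$ and $V$ satisfies $\Delta\ge-C$. Hence $\E\ln\Xi_1\le\E\ln\Xi_0+C$. Moreover,
\begin{align}
\Xi_1&=\E_\tau\big[\ell_\tau e^{K_{\s\tau}}e^{\lambda\sqrt{p-1}\,q_\tau^{p/2}z_0}\1_{\{q_\tau\in Q\}}\big],\label{Xi1}\\
\ln\Xi_0&\le\max_{q\in Q}\big(N\Psi_\beta(q)+\zeta(r_\beta(q))\big)+\ln|Q|+C.\label{Xi0}
\end{align}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{tangent}
x^p-pq^{p-1}x+(p-1)q^p\ge0\qquad\text{for }q>0,\ x\ge-q .
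\end{equation}
This is convexity for $x\ge0$, and follows from $x^p\ge-q^p$ otherwise. By \eqref{cov}, $\Delta$ equals $\lambda^2$ times this expression at $q=\sqrt{q_\tau q_{\tau'}}$ and $x=R_{\tau\tau'}$, up to $O(1)$. Since $R_{\tau\tau'}\ge q_\tau+q_{\tau'}-1\ge-1/3\ge-q$, we get $\Delta\ge-C$. Fact III with $G(x)=x$ gives the inequality for the means.

Equation \eqref{Xi1} is the definition of $\Xi_1$. For $q_\tau=q$ and $r=r_\beta(q)$, \eqref{cov} shows that the exponent in $\Xi_0$ is
\[
\sum_{i=1}^N(r+\sqrt rz_i)\tau_i-\frac{Nr}2-\frac{p-1}2\lambda^2q^p+O(1).
\]
Dropping the constraint $q_\tau=q$, averaging over $\tau$ and summing over $q\in Q$ gives \eqref{Xi0}.
\end{proof}

With $Q=\{q\}$ the lemma gives $\E\ln W_\s(\{q\})\le N\Psi_\beta(q)+C$. By Fact I and a union bound, for every $Q\subset[1/3,1]$ and $x>0$,
\begin{equation}\label{tail}
\P\Big(\ln W_\s(Q)>N\max_Q\Psi_\beta+C\ln N+x\Big)\le Ne^{-x^2/(2\lambda^2)} .
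\end{equation}

\subsection{Truncated second moment: proof of part (i) of Proposition \ref{key}}

Let $\beta<\beta_c$. By Lemma \ref{lemPsi}, \eqref{neg} and \eqref{tail}, there is $\cc>0$ such that the event $\mathcal B_\s\equiv\{W_\s(\{x:|x|>1/3\})>e^{-\cc N}\}$ has probability at most $e^{-\cc N}$. Define
\[
\widetilde L\equiv\E_\s\Big[\ell_\s\1\big\{\E_\tau[\ell_\tau\1_{\{|R_{\s\tau}|>1/3\}}]\le e^{-\cc N}\big\}\Big],\qquad P\equiv\sum_{j=0}^kL_j .
\]
By \eqref{plant}, $\E|L-\widetilde L|=\P(\mathcal B_\s)$ and $\E[(L-\widetilde L)P]=\E[P^\s\1_{\mathcal B_\s}]$. Both are exponentially small, because the $L^2$ norm of $P^\s$ is polynomial in $N$. Splitting $\widetilde L^2$ according to the overlap gives
\[
\E\widetilde L^2\le\E\big[e^K\1_{\{|R|\le1/3\}}\big]+e^{-\cc N}.
\]
Also $\E[LP]=\E P^2=\sum_{j\le k}\E K^j/j!$, and overlaps $|R|>1/3$ contribute an exponentially small amount to this sum. Therefore, by \eqref{ann},
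\begin{align*}
\E(\widetilde L-P)^2&=\E\widetilde L^2-\E P^2+2\E[(L-\widetilde L)P]\\
&\le\E\Big[\Big(e^K-\sum_{j\le k}\frac{K^j}{j!}\Big)\1_{\{|R|\le1/3\}}\Big]+e^{-\cc N}\le C\ve_N^{2k+2}.
\end{align*}
This proves (i).\qed

\subsection{Joint moments: proof of part (ii) of Proposition \ref{key}}

Let $\s^1,\dots,\s^n$ be independent and uniform. Integrating over $J$ gives the following identity of power series in $b_1,\dots,b_n$:
\[
\E\prod_{i=1}^n\Big(\sum_jb_i^j\ve_N^{-j}L_j\Big)=\E\prod_{i<i'}\exp\big(b_ib_{i'}\ve_N^{-2}K_{\s^i\s^{i'}}\big).
\]
The products $\s^i_1\s^{i'}_1$, $i<i'$, are centred and orthonormal. So the variables $\sqrt NR_{\s^i\s^{i'}}$ converge to independent standard Gaussians, with all moments. By \eqref{cov}, the right-hand side converges coefficientwise to the formal series
\[
\prod_{i<i'}\E\exp\big(b_ib_{i'}\beta^2\He_p(z)\big)=\exp\Big(\sum_kv_k\sum_{i<i'}(b_ib_{i'})^k\Big)=\E\prod_{i=1}^n\exp\Big(\sum_kb_i^k\xi_k\Big).
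\]
In the last equality, the means of the $\xi_k$ cancel the diagonal terms $i=i'$. Comparing coefficients proves (ii), and completes the proof of Theorem \ref{thm1}.\qed

\section{\bf Proof of Theorem \ref{thm2}}

From now on $\beta=\beta_N$, unless stated otherwise. At this temperature the overlaps near $q_*$ can no longer be neglected. Let $\iota=2$ for even $p$ and $\iota=1$ for odd $p$, and set
\begin{equation}
\delta\equiv N^{-1/10},\quad B\equiv[q_*-\delta,q_*+\delta],\quad W_\s\equiv\iota W_\s(B),\quad Y_\s\equiv\ln W_\s .
\end{equation}
For $\mu>0$ put
\begin{equation}
g_\s\equiv e^{-\mu W_\s},\qquad\bar g(\mu)\equiv\E g_\s,\qquad a\equiv\tfrac12\E K^2=\tfrac12\lambda^4\tbinom Np^{-1}.
\end{equation}
Note that $Na\to3\beta_c^4\1_{\{p=3\}}$.

The variable $L$ is a non-constant analytic function of $J$, so it has no atoms and its support is an interval. Let $M$ be its median and $M+d$ its upper quartile. Then $d>0$, and $M+d\le4$ by Markov's inequality. The theorem follows from two propositions.

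\begin{proposition}\label{llt}
We have $v_*>0$, and $Y_\s/\sqrt N$ has a density that converges uniformly on $\R$ to the density of $\NN(t\beta_cq_*^p,v_*)$.
\end{proposition}

\begin{proposition}\label{ode}
For every $\Theta>0$, uniformly in $0<\mu\le\Theta\min(\sqrt N,1/d)$,
\begin{equation}
-\frac{\mathrm d}{\mathrm d\mu}\ln\E e^{-\mu L}=\bar g(\mu)-\mu a\,\bar g(\mu)^2+o(N^{-1/2}).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $u=u_N$ satisfy $1/4\le u\le C\min(\sqrt N,1/d)$. If $\mathsf e$ is an independent standard exponential variable, then $\bar g(\mu)=\P(Y_\s\le\ln(\mathsf e/\mu))$. So Proposition \ref{llt} gives, for each $x>0$,
\[
\bar g(xu)\to\alpha,\qquad\sqrt N\big(\bar g(xu)-\bar g(u)\big)\to-\kappa\ln x,
\]
and the second sequence is bounded by $C|\ln x|$. Integrating Proposition \ref{ode} over $\mu\in(0,\theta u)$, we obtain for every $\theta>0$
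\begin{equation}\label{laplace}
\ln\E e^{-\theta u(L-\bar g(u))}=\frac u{\sqrt N}\,\kappa(\theta\ln\theta-\theta)+\frac{u^2a\alpha^2\theta^2}2+o(1).
\end{equation}

Suppose that $d\sqrt N\to\infty$ along a subsequence, and take $u=1/d$ along it. The right-hand side of \eqref{laplace} then tends to $0$. The cases $\theta=1,2$ show that $e^{-(L-\bar g(u))/d}\to1$ in $L^2$. This contradicts $\P(L\le M)=1/2$ and $\P(L\ge M+d)=1/4$. Hence $d=O(N^{-1/2})$, and we may take $u=\sqrt N$.

With this choice, \eqref{laplace} says that the Laplace transform of $\sqrt N(L-\bar g(\sqrt N))$ converges, for all $\theta>0$, to that of
\[
\kappa\mathcal S+\kappa(1+\ln\kappa)+\1_{\{p=3\}}\sqrt3\,\alpha\beta_c^2z .
\]
This implies convergence in law. Indeed, the laws tilted by $e^{-x}$ converge by the continuity theorem for moment generating functions. So the original laws converge vaguely, and their limit has mass one.

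As $\bar g(\sqrt N)\to\alpha>0$, we get (i). Taking logarithms gives (ii) with
\begin{equation}\label{cN}
c_N\equiv\ln\E e^{-\sqrt NW_\s}+\frac{\kappa(1+\ln\kappa)}{\alpha\sqrt N}.\qedhere
\end{equation}
\end{proof}

We call an event \emph{rare} if its probability is $O(N^{-k})$ for every $k$, uniformly in the parameters involved. By the Cauchy--Schwarz inequality, a rare event can be discarded from the expectation of any variable whose $L^2$ norm is polynomial in $N$.

\subsection{The local limit theorem: proof of Proposition \ref{llt}}

We need the standard lower bound for the planted model \cite{KM,LMLKZ}, with a bounded error.

\begin{lemma}\label{lemlow}
For fixed $q>0$, we have $\E\ln L^\s\ge N\Psi_\beta(q)-C$, uniformly for bounded $\beta$.
\end{lemma}

\begin{proof}
Let $r=r_\beta(q)$, $k_s\equiv sK+(1-s)rNR$, and
\[
\Gamma_s\equiv\E_\tau\exp\Big(\sqrt s\lambda X_\tau+\sqrt{(1-s)r}\sum_iz_i\tau_i-\frac{s\lambda^2+(1-s)rN}2+k_s\Big).
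\]
Then $\Gamma_1=L^\s$ and $\E\ln\Gamma_0=N\psi(r)$. The associated Gibbs measure $\langle\cdot\rangle_s$ is the posterior law of $\s$ given the observations $J+\sqrt s\lambda\hat\s$ and $(z_i+\sqrt{(1-s)r}\s_i)_i$. Hence $R_{\s\tau}$ and $R_{\tau\tau'}$ have the same law under $\E\langle\cdot\rangle_s$. Gaussian integration by parts then gives
\[
\frac{\mathrm d}{\mathrm ds}\E\ln\Gamma_s=\frac12\E\langle K-rNR\rangle_s .
\]
By \eqref{cov} and \eqref{tangent}, $K-rNR\ge-(p-1)\lambda^2q^p-C$, except when $p$ is odd and $R<-q$.

It remains to show that this exception has exponentially small weight. The variable $\Gamma_s$ is a likelihood ratio evaluated under the planted law, so $\P(\Gamma_s\le x)\le x$. On the exceptional set $k_s\le C$. Therefore $\E\langle\1_{\{R<-q\}}\rangle_s\le x+Cx^{-1}e^{-Nq^2/2}$, and we take $x=e^{-Nq^2/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{llt}]
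\emph{Step 1: an upper bound on the mean.} In this step $\beta$ is arbitrary with $|\beta-\beta_c|\le3N^{-1/3}$. By Lemma \ref{lemPsi}, for $q\in[1/3,1]$,
\begin{equation}\label{quad}
\begin{gathered}
\Psi_\beta(q)\le\Psi_\beta(q_*)+CN^{-2/3}-\cc(q-q_*)^2,\\
\Psi_\beta(q_*)=\beta_cq_*^p(\beta-\beta_c)+O(N^{-2/3}).
\end{gathered}
\end{equation}
In particular $N\Psi_\beta\le-\cc N^{4/5}$ on $[1/3,1]\setminus B$. By \eqref{tail} and \eqref{neg}, off a rare event,
\begin{equation}\label{gap}
0\le L^\s-W_\s-W_\s\big([-\tfrac13,\tfrac13]\big)\le N^{-4}.
\end{equation}

Apply Lemma \ref{lemcomp} with $Q=B$. Since $\E|\zeta'(r)|\le C\sqrt N$ for $r$ near $r_*$, we have $\E\max_{q\in B}|\zeta(r_\beta(q))-\zeta(r_*)|\le C\delta\sqrt N$. So \eqref{Xi1}, \eqref{Xi0} and \eqref{quad} give
\begin{equation}\label{ends}
\ln\Xi_1=Y_\s+\lambda\sqrt{p-1}\,q_*^{p/2}z_0+e_1,\qquad\ln\Xi_0\le N\Psi_\beta(q_*)+\zeta(r_*)+e_0,
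\end{equation}
with $\E|e_0|+\E|e_1|\le CN^{2/5}$. Consequently
\begin{equation}\label{meanup}
\E Y_\s\le N\Psi_\beta(q_*)+CN^{2/5}.
\end{equation}

\emph{Step 2: a matching lower bound.} Consider first $\beta'=\beta_c+N^{-1/3}$. Lemma \ref{lemlow}, \eqref{quad} and Fact I show that $\ln L^\s\ge\cc N^{2/3}$ off a rare event. By \eqref{ann} and Markov's inequality, $W_\s([-1/3,1/3])\le e^{\sqrt N}$ off a rare event. So \eqref{gap} gives $Y_\s\ge\ln L^\s-1$ off a rare event. Both variables have $L^2$ norm $O(N)$, and therefore
\[
\E Y_\s(\beta')\ge N\Psi_{\beta'}(q_*)-C .
\]
Since $\hat\s\cdot\hat\tau>0$ when $R_{\s\tau}\in B$, the function $\beta\mapsto Y_\s(\beta)+N\beta^2/2$ is convex. With $\beta''=2\beta'-\beta_N$, \eqref{meanup} and \eqref{quad} yield
\begin{equation}\label{meanlow}
\E Y_\s(\beta_N)\ge2\E Y_\s(\beta')-\E Y_\s(\beta'')-N(\beta'-\beta_N)^2\ge N\Psi_{\beta_N}(q_*)-CN^{2/5}.
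\end{equation}

\emph{Step 3: the central limit theorem.} We return to $\beta=\beta_N$ and interpolate the characteristic function, in the spirit of \cite{GT}. By \eqref{ends}, \eqref{meanlow} and Lemma \ref{lemcomp}, both $\E\ln\Xi_0$ and $\E\ln\Xi_1$ equal $N\Psi_\beta(q_*)+O(N^{2/5})$. This has two consequences. First, the two sides of the inequality in \eqref{ends} differ by $O(N^{2/5})$ in $L^1$. Hence
\[
N^{-1/2}\ln\Xi_0\limlaw\NN\big(t\beta_cq_*^p,\ \Var\ln\cosh(r_*+\sqrt{r_*}z)\big).
\]
Second, Fact III with $G(x)=x$ and the bound $\Delta\ge-C$ give $\int_0^1\E\langle|\Delta|\rangle_s\,ds\le CN^{2/5}$.

Fact III with $G(x)=e^{i\theta x/\sqrt N}$ now shows that the characteristic functions of $N^{-1/2}\ln\Xi_0$ and $N^{-1/2}\ln\Xi_1$ differ by $O(N^{-1/10})$ at each $\theta$. Dividing out the independent Gaussian term in \eqref{ends}, we find that $v_*\ge0$ and
\[
Y_\s/\sqrt N\limlaw\NN(t\beta_cq_*^p,v_*).
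\]

\emph{Step 4: the density.} Fix $\s$, write $J=J^\perp+X_\s\hat\s$, and condition on $J^\perp$. The derivative of $Y_\s/\sqrt N$ with respect to $X_\s$ is a Gibbs average of $\beta\hat\s\cdot\hat\tau$ over $R_{\s\tau}\in B$. It thus equals $\beta_cq_*^p+O(\delta)$, deterministically.

Let $x(y)$ be the value of $X_\s$ at which $Y_\s/\sqrt N=y$. This is a $C$-Lipschitz function of $y$, and the density of $Y_\s/\sqrt N$ at $y$ is
\[
(\beta_cq_*^p)^{-1}\E\Phi'(x(y))+O(\delta),
\]
uniformly in $y$. The densities are uniformly bounded, which forces $v_*>0$. They are also within $O(\delta)$ of $C$-Lipschitz functions. Uniform convergence of the distribution functions therefore implies uniform convergence of the densities.
\end{proof}

\subsection{The effect of planting}

Write $g_\s=\gamma(Y_\s)$ with $\gamma(y)\equiv\exp(-\mu e^y)$. Then $|\gamma'(y)|+|\gamma''(y)|\le Ce^{-|y+\ln\mu|}$. By Proposition \ref{llt}, uniformly in $\mu>0$,
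\begin{equation}\label{omega}
\omega_\s\equiv e^{-|Y_\s+\ln\mu|}\qquad\text{satisfies}\qquad\E\omega_\s\le CN^{-1/2}.
\end{equation}
Fix $\epsilon\equiv1/20$, and let $\eta\equiv N^{-1/2+\epsilon}$ and $\varrho\equiv N^{-1/2+\epsilon/(2p)}$. The event $|R|>\varrho$ is rare, and $|K|\le\eta$ on its complement by \eqref{cov}. Finally, set
\[
D_\s\equiv L^\s-L-W_\s,\qquad\widetilde D_\s\equiv\E_\tau\big[\ell_\tau(K+K^2/2)\big],\qquad w\equiv\E_\tau[\ell_\tau\hat\tau]=\nabla L/\lambda .
\]

\begin{lemma}\label{lemD}
Off a rare event,
\[
|D_\s|\le2\eta L+N^{-3},\quad|D_\s-\lambda^2w\cdot\hat\s|\le\eta^2L+N^{-3},\quad|D_\s-\widetilde D_\s|\le\eta^3L+N^{-3}.
\]
\end{lemma}

\begin{proof}
By \eqref{gap}, \eqref{ann} and Markov's inequality, off a rare event,
\[
D_\s=\E_\tau\big[\ell_\tau(e^K-1)\1_{\{|R|\le\varrho\}}\big]+O(N^{-4}),\qquad\E_\tau\big[\ell_\tau(1+K^2)\1_{\{|R|>\varrho\}}\big]\le N^{-4}.
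\]
It remains to expand $e^K$ for $|K|\le\eta$.
\end{proof}

The next lemma shows that planting a second configuration hardly changes $W_\s$. This is where the lower bound on $q_*$ is used.

\begin{lemma}\label{lemtwo}
Let $G(s)\equiv g_\s(J+s\lambda\hat\tau)$. Off a rare event,
\[
|G'(s)|\le C\eta\,\omega_\s,\qquad|G''(s)|\le C\eta^2\omega_\s\qquad\text{for all }s\in[0,1],\ \mu>0 .
\]
\end{lemma}

\begin{proof}
Fix $\s$ and $\rho$ with $q\equiv R_{\s\rho}\in B$, so that $q>0.522$. If $|R_{\s\tau}|\le\varrho$, then $|R_{\rho\tau}|\le1-q+\varrho\le0.48$. Hence
\[
|K_{\rho\tau}|\le1.4\cdot0.48\,NR_{\rho\tau}^2+C=0.672\,NR_{\rho\tau}^2+C .
\]
On the other hand, $\sum_i(\rho_i-q\s_i)^2=N(1-q^2)\le0.73N$. For $|x|>1/3$, Hoeffding's inequality for $\sum_i(\rho_i-q\s_i)\tau_i$ gives
\[
\P_\tau\big(R_{\rho\tau}=x,\ |R_{\s\tau}|\le\varrho\big)\le e^{-N(|x|-\varrho)^2/1.46}\le e^{-0.68Nx^2}.
\]
Using \eqref{ann} for $|x|\le1/3$, we conclude that
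\[
\E_\tau\big[e^{|K_{\rho\tau}|}\1_{\{|R_{\rho\tau}|>\varrho\}}\1_{\{|R_{\s\tau}|\le\varrho\}}\big]\le Ce^{-N\varrho^2/100}.
\]

Let $\langle\cdot\rangle$ be the average over $\{\rho:R_{\s\rho}\in B\}$ with weights proportional to $\ell_\rho e^{K_{\s\rho}}$. It does not depend on $\tau$. So by Markov's inequality, $\langle e^{|K_{\rho\tau}|}\1_{\{|R_{\rho\tau}|>\varrho\}}\rangle\le N^{-4}$ off a rare event. In that case $\varphi(s)\equiv\ln\langle e^{sK_{\rho\tau}}\rangle$ satisfies $|\varphi|+|\varphi'|\le C\eta$ and $|\varphi''|\le C\eta^2$ on $[0,1]$. Since $G(s)=\gamma(Y_\s+\varphi(s))$, the lemma follows.
\end{proof}

The variable $g_\s$ has fluctuations of order one, but they disappear on averaging over $\s$.

\begin{lemma}\label{lemh}
Let $h\equiv\E_\s g_\s$. Then $\sup_{\mu>0}\Var(h)\to0$.
\end{lemma}

\begin{proof}
Fix $\vartheta>0$. Let $\tilde\gamma(y)\equiv\Phi\big(-(y+\ln\mu)/(\vartheta\sqrt N)\big)$ and $\tilde h\equiv\E_\s\tilde\gamma(Y_\s)$. By Proposition \ref{llt},
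\[
\E(h-\tilde h)^2\le CN^{-1/2}\int(\gamma-\tilde\gamma)^2\,dy\le C(\vartheta+N^{-1/2}).
\]
So it suffices to show that $\Var(\tilde h)\to0$ uniformly in $\mu$. Since $|\nabla\tilde h|\le C/\vartheta$, Fact II shows that the chaos components satisfy $\sum_kk\E\tilde h_k^2\le C/\vartheta^2$. It is therefore enough to prove that $\E\nabla^k\tilde h\to0$ in Euclidean norm for each fixed $k\ge1$.

The tensor $\nabla^jY_\s$ is $\lambda^j$ times the $j$-th cumulant of $\hat\rho$ under the average $\langle\cdot\rangle$ of the previous proof. By the chain rule, for $\s=(1,\dots,1)$,
\[
\E\nabla^k\tilde\gamma(Y_\s)=\sum_{\rho^1,\dots,\rho^k}c(\rho^1,\dots,\rho^k)\,\hat\rho^1\otimes\dots\otimes\hat\rho^k,\qquad\sum|c|\le C_{k,\vartheta}\lambda^k .
\]
The substitution $J_A\mapsto\s_AJ_A$ shows that the same formula holds for every $\s$, with the same coefficients and with $\rho^j$ replaced by the coordinatewise product $\s\rho^j$. Now
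\[
\big|\E_\s\,\widehat{\s\rho^1}\otimes\dots\otimes\widehat{\s\rho^k}\big|^2=\E(\hat\s\cdot\hat\tau)^k\le C_k\lambda^{-2k}\ve_N^{2k}.
\]
Hence $|\E\nabla^k\tilde h|\le C_{k,\vartheta}\,\ve_N^k\to0$.
\end{proof}

\subsection{The Laplace transform: proof of Proposition \ref{ode}}

Let $\EE\equiv e^{-\mu(L-M)}$. We have to compute $\E[L\EE]/\E\EE$, and $\E\EE\ge1/2$ by the choice of $M$.

Since $L$ is a convex function of $J$, Fact IV gives $\P(L\le M-xd)\le\Phi(-x\Phi^{-1}(3/4))$ for $x\ge0$. As $\mu d\le\Theta$, for every $k$,
\begin{equation}\label{mom}
\E\EE^k\le C_k,\qquad\E(\EE^\s)^k=\E[L\EE^k]\le1+M\E\EE^k\le C_k .
\end{equation}
In particular, the event $\max(\EE,\EE^\s)>N^\epsilon$ is rare. We prove three estimates, each uniform in $\mu$.

\begin{lemma}\label{lemA}
$\E[L\EE]=\E[\EE h]-\mu\E[\EE g_\s\widetilde D_\s]+o(N^{-1/2})$.
\end{lemma}

\begin{lemma}\label{lemB}
$\mu\E[\EE g_\s\widetilde D_\s]=\mu a\,\bar g(\mu)\E[L\EE]+o(N^{-1/2})$.
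\end{lemma}

\begin{lemma}\label{lemC}
$\E[\EE h]=\bar g(\mu)\E\EE+o(N^{-1/2})$.
\end{lemma}

Together they give $(1+\mu a\bar g)\E[L\EE]=\bar g\,\E\EE+o(N^{-1/2})$. Since $\mu a=O(N^{-1/2})$, this proves Proposition \ref{ode}.

\begin{proof}[Proof of Lemma \ref{lemA}]
By \eqref{plant}, $\E[L\EE]=\E\EE^\s$, and $\EE^\s=\EE g_\s e^{-\mu D_\s}$. So we must bound the mean of
\[
\Upsilon\equiv\EE^\s-\EE g_\s(1-\mu\widetilde D_\s).
\]
We have $|\widetilde D_\s|\le CN^2L$ and $\mu L\EE\le\mu M\EE+1$, so the $L^2$ norm of $\Upsilon$ is polynomial in $N$. We may therefore assume the conclusions of Lemma \ref{lemD}, and that $\max(\EE,\EE^\s)\le N^\epsilon$.

Let $\mathcal A\equiv\{\mu(L-M)\le N^{2\epsilon}\}$. Since $\mu\eta M\le CN^\epsilon$, on $\mathcal A^c$ we have $\mu|D_\s|\le\mu(L-M)/2$. Both $\EE$ and $\EE^\s$ are then at most $e^{-\mu(L-M)/2}$, and $\Upsilon$ is smaller than any power of $N$.

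On $\mathcal A$ we have $\mu L\le C\sqrt N$. The inequality $|e^{-x}-1+x|\le x^2\max(1,e^{-x})$ and Lemma \ref{lemD} give
\[
|\Upsilon|\le N^\epsilon\big(\mu^2D_\s^2+\mu|D_\s-\widetilde D_\s|\big)\le CN^\epsilon\big(\mu^2\lambda^4(w\cdot\hat\s)^2+N^{-1+4\epsilon}\big).
\]
By \eqref{iso}, $\lambda^4\E_\s(w\cdot\hat\s)^2\le C|w|^2/N$.

To bound $|w|$, let $\nu\equiv\mu N^{-2\epsilon}$ and $G\equiv e^{-\nu(L-M)}$. Then $G\ge1/e$ on $\mathcal A$, and $\nabla G=-\nu\lambda Gw$. Planting, Gaussian integration by parts and \eqref{mom} (with $\nu$ in place of $\mu$) give
\[
\nu\lambda\,\E[|w|^2G]=-\E[w\cdot\nabla G]=-\E[\hat\s\cdot\nabla G^\s]=-\E[X_\s G^\s]\le C .
\]
Thus $\E[|w|^2\1_{\mathcal A}]\le CN^{2\epsilon-1/2}/\mu$. Altogether,
\[
\E|\Upsilon|\le C\mu N^{-3/2+3\epsilon}+CN^{-1+5\epsilon}=O(N^{-3/4}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemB}]
Planting $\tau$ gives
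\[
\E[\EE g_\s\widetilde D_\s]=\E\big[\EE^\tau g_\s^\tau(K+K^2/2)\big].
\]
Off a rare event we have $\EE^\tau\le N^\epsilon$, $|K|\le\eta$, and $|g_\s^\tau-g_\s|\le C\eta\omega_\s$ by Lemma \ref{lemtwo}. By \eqref{omega}, replacing $g_\s^\tau$ by $g_\s$ costs $O(N^{-3/2+3\epsilon})$.

For fixed $J$, $\EE^\tau$ depends only on $\tau$ and $g_\s$ only on $\s$. The operator on $L^2(S_N)$ with kernel $K+K^2/2-a$ is diagonal in the basis $(\s_S)_{S\subset\{1,\dots,N\}}$. Its eigenvalue at $S=\emptyset$ is $0$, and at $S\ne\emptyset$ it is
\[
\lambda^2\tbinom Np^{-1}\1_{\{|S|=p\}}+\tfrac12\lambda^4\tbinom Np^{-2}\,\#\{(A,A')\in I_N^2:A\triangle A'=S\}\le CN^{1-p},
\]
because there are $O(N^{p-1})$ such pairs. With \eqref{mom}, we obtain
\[
\E[\EE g_\s\widetilde D_\s]=a\,\E[\EE^\tau h]+O(N^{-3/2+3\epsilon}).
\]
By Lemma \ref{lemh} and \eqref{mom}, $\E[\EE^\tau h]=\bar g(\mu)\E[L\EE]+o(1)$. It remains to multiply by $\mu=O(\sqrt N)$ and to recall that $a=O(1/N)$.
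\end{proof}

\begin{proof}[Proof of Lemma \ref{lemC}]
Let $J_s\equiv sJ+\sqrt{1-s^2}J'$, where $J'$ is an independent copy of $J$. We use the covariance formula of Fact II and $\nabla\EE=-\mu\lambda\EE\,\E_\tau[\ell_\tau\hat\tau]$. Planting $\tau$ in $J$ shifts $J_s$ by $s\lambda\hat\tau$, so
\[
\Cov(\EE,h)=-\mu\int_0^1\E\big[\EE^\tau(J)\;\lambda\hat\tau\cdot\nabla g_\s(J_s+s\lambda\hat\tau)\big]\,ds .
\]
Note that $|\lambda\hat\tau\cdot\nabla g_\s|\le CN$ always. Apply Lemma \ref{lemtwo} with $J_s$ in place of $J$. By \eqref{omega}, removing the shift $s\lambda\hat\tau$ changes the right-hand side by at most $C\mu N^\epsilon\eta^2N^{-1/2}=O(N^{-1+3\epsilon})$.

After this change, averaging over $\s$ and $J'$ turns the integrand into $\lambda\E[\EE^\tau\,\hat\tau\cdot x_s]$, where $x_s\equiv\E[\nabla h(J_s)\,|\,J]$. Since $ks^{k-1}\le1/(1-s)$, Fact II gives $\E|x_s|^2\le\Var(h)/(1-s)$. By the Cauchy--Schwarz inequality, \eqref{iso} and \eqref{mom},
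\[
|\Cov(\EE,h)|\le C\mu\lambda N^{-p/2}\sqrt{\Var(h)}\int_0^1\frac{ds}{\sqrt{1-s}}+O(N^{-1+3\epsilon}).
\]
Here $\mu\lambda N^{-p/2}\le CN^{-1/2}$, so Lemma \ref{lemh} finishes the proof.
\end{proof}

The proofs of Proposition \ref{ode} and of Theorem \ref{thm2} are now complete.

\section{\bf Appendix}

In Facts I, II and IV, $J$ is a standard Gaussian vector in $\R^n$. See \cite{NP} for Facts I and II.

\medskip\noindent{\bf Fact I.} {\it If $G$ is $\lambda$-Lipschitz, then $\P(G(J)-\E G(J)\ge x)\le e^{-x^2/(2\lambda^2)}$ for $x>0$.}

\medskip\noindent{\bf Fact II.} {\it Let $G,H$ be smooth with square integrable derivatives, and let $G=\sum_kG_k$ be the Wiener chaos decomposition. Let $J_s=sJ+\sqrt{1-s^2}J'$ for $s\in[0,1]$, with $J'$ an independent copy of $J$. Then
\begin{gather*}
k!\,\E G_k^2=|\E\nabla^kG|^2,\qquad\E\big|\E[\nabla G(J_s)\,|\,J]\big|^2=\sum_{k\ge1}ks^{2k-2}\,\E G_k^2,\\
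\Cov(G,H)=\int_0^1\E[\nabla G(J)\cdot\nabla H(J_s)]\,ds .
\end{gather*}}

The next formula is Gaussian integration by parts.

\medskip\noindent{\bf Fact III.} {\it Let $U,V$ be independent centred Gaussian vectors indexed by a finite set, and let $\pi_\tau>0$. Put $\Delta(\tau,\tau')=\E U_\tau U_{\tau'}-\E V_\tau V_{\tau'}$ and
\[
\Xi_s=\sum_\tau\pi_\tau\exp\Big(\sqrt sU_\tau+\sqrt{1-s}V_\tau-\frac{s\E U_\tau^2+(1-s)\E V_\tau^2}2\Big).
\]
Let $\langle\cdot\rangle_s$ be the average over two independent samples $\tau,\tau'$ from the corresponding Gibbs measure. If $G$ has bounded first and second derivatives, then
\[
\frac{\mathrm d}{\mathrm ds}\E G(\ln\Xi_s)=\frac12\E\big[(G''-G')(\ln\Xi_s)\,\langle\Delta\rangle_s\big].
\]}

The last fact is Ehrhard's inequality \cite{Eh} applied to sublevel sets; see \cite{PV}.

\medskip\noindent{\bf Fact IV.} {\it If $G$ is convex, then $x\mapsto\Phi^{-1}(\P(G(J)\le x))$ is concave on $(\inf G,\infty)$.}

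\end{document}
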